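\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Pseudo-Anosov homeomorphisms without fixed points of negative index, from six squares.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} Los proved that a single stratum of Abelian differentials carries infinitely many pseudo-Anosov homeomorphisms with no fixed point of negative index. We give a short proof, with the same genus, stratum and fixed point data. The examples are a quarter turn composed with the powers of a shear, on a surface made of six squares.\\

{\em 2020 Mathematics Subject Classification.} {\footnotesize Primary: 37E30. Secondary: 32G15, 37C25.}\\
{\em Key words and phrases.} {\footnotesize Pseudo-Anosov homeomorphisms, fixed points, square-tiled surfaces, Rauzy-Veech induction.}

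\section{Introduction}

Must a pseudo-Anosov homeomorphism with orientable invariant foliations have a fixed point of negative index? This question of A.~Avila and P.~Hubert is the starting point of [Lo], where it is noted that an example of Arnoux and Yoccoz [AY] already gives a negative answer.

The question arises from interval exchange transformations. A pseudo-Anosov homeomorphism obtained from a closed loop of the Rauzy-Veech induction fixes a separatrix, so it has a fixed point of negative index. Maps with no such point escape the classical induction; a generalised induction that reaches them was recently given by Boissy and Lanneau [BL]. Los showed that one stratum can contain infinitely many of them. We reprove his Theorem 1.1, including the more precise information of his Proposition 4.1.

\begin{theorem}[Los]\label{main}
The closed surface of genus $3$ admits an infinite sequence of pseudo-Anosov homeomorphisms, with dilatations tending to infinity, whose invariant foliations are orientable and lie in the stratum $\mathcal H(2,2)$, and which have no fixed point of negative index. More precisely, each of them preserves the orientations of its foliations, and its only fixed points are the two $6$-prong singularities, both of index $+1$.
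\end{theorem}

The proof in [Lo] starts from a sequence of twelve splittings of a train-track with twelve edges, found by experiment. The resulting map is composed with Dehn twists along a curve that it sends to a disjoint curve. Incidence matrices and periodic Nielsen paths then serve to check the pseudo-Anosov property and to identify the stratum. Aougab, Futer and Taylor [AFT] later formulated the general principle that composing a pseudo-Anosov map with twists along such a curve can increase the dilatation without adding fixed points. With a construction in a fibered cone, they obtain fixed point free sequences on closed surfaces of sufficiently large genus (their Proposition 1.2), and they note that the foliations can be made orientable.

We keep from these two papers the idea of twisting along curves that are moved off themselves. The simplification is to start from a {\em periodic} map of a square-tiled surface, and to twist in {\em all} the horizontal cylinders at once. Every map of the sequence is then affine on one and the same flat surface, as in Thurston's construction [Th] (see also [Ve]). Orientability and the stratum are built in, the pseudo-Anosov property is the trace of a $2\times2$ matrix, and the fixed points can be read on the map itself, with no isotopy to control. The surface we use is well known: it is a finite quotient of the infinite staircase studied in [HHW].

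Section 2 contains two elementary facts about affine maps, and Section 3 the examples. No result of the papers above is used in the proof.

\section{Affine maps and their fixed points.}

A {\em square-tiled surface} $S$ is a closed connected surface obtained from finitely many unit squares by gluing, by translations, right sides to left sides and top sides to bottom sides. Away from the vertices it has charts in $\mathbb R^2$ that differ by translations. A vertex has a cone angle $2\pi k$, and is a zero of order $k-1$ of the Abelian differential $dx+i\,dy$. A homeomorphism $f$ of $S$ is {\em affine} if it permutes the vertices and is affine in the charts, with a constant linear part $Df$. A {\em ray} is a germ of straight segment issued from a vertex. Affine maps send rays to rays.

The first lemma is classical [Th].

\begin{lemma}\label{pA}
If $f$ is affine, $\det Df=1$ and $\operatorname{tr}Df>2$, then $f$ is pseudo-Anosov, and its dilatation is the larger eigenvalue $\lambda$ of $Df$. Its invariant foliations are the horizontal and vertical foliations of an Abelian differential in the stratum of $S$, and $f$ preserves their orientations.
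\end{lemma}

{\em Proof.} The eigenvalues are $\lambda>1$ and $\lambda^{-1}>0$. Compose all charts with an element of $SL(2,\mathbb R)$ sending the eigendirections to the axes. The new charts still differ by translations and the cone angles are unchanged. In these charts $f$ reads $(x,y)\mapsto(\lambda x,\lambda^{-1}y)+\mathrm{const}$. The invariant foliations are the horizontal and vertical lines, oriented by the axes and measured by $|dy|$ and $|dx|$. $\square$

\begin{lemma}\label{fix}
Let $f$ be affine. Suppose that the complement of the vertices is partitioned into sets $P$ with $f(P)\cap P=\emptyset$, and that each ray lies in one of these sets. Then $f$ fixes no ray, and every fixed point of $f$ is a vertex and has index $+1$.
\end{lemma}

{\em Proof.} A point or a ray that lies in $P$ has its image outside $P$, so it is not fixed. Near a fixed vertex of angle $2\pi k$, divide angles by $k$ to get a planar chart centred at $0$ in which the rays are radial. As no ray is fixed, $f(z)$ is not a positive multiple of $z$ for small $z\neq0$. Thus $s f(z)-z\neq 0$ for $0\le s\le1$. On a small circle the vector field $f(z)-z$ is therefore homotopic to $-z$, whose index is $+1$. $\square$

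\section{Construction of the sequence.}

\subsection{A periodic map to start from.}

Take six squares $Q_j=[0,1]^2\times\{j\}$, $j\in\mathbb Z/6$, and glue $Q_j$ to $Q_{j+1}$ along two edges, as follows (see Figure 1).

$\bullet$ If $j$ is even, the right side of each is glued to the left side of the other.

$\bullet$ If $j$ is odd, the top side of each is glued to the bottom side of the other.

\noindent Every side is glued exactly once, and we obtain a square-tiled surface $S$. The interiors of $Q_j$, of $Q_{j+1}$ and of these two edges form an open cylinder $C_j$ of circumference $2$ and width $1$. It is horizontal for $j$ even and vertical for $j$ odd. The cylinders $C_j$ and $C_{j+3}$ share neither a square nor an edge, so
\begin{equation}\label{disj}
C_j\cap C_{j+3}=\emptyset .
\end{equation}

\begin{figure}[htbp]
\centering
\setlength{\unitlength}{15mm}
\begin{picture}(4.6,3.6)(-0.3,-0.3)
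\put(0,0){\line(1,0){2}} \put(0,1){\line(1,0){3}}
\put(1,2){\line(1,0){3}} \put(2,3){\line(1,0){2}}
\put(0,0){\line(0,1){1}} \put(1,0){\line(0,1){2}}
\put(2,0){\line(0,1){3}} \put(3,1){\line(0,1){2}}
\put(4,2){\line(0,1){1}}
\put(0.5,0.5){\makebox(0,0){$Q_0$}} \put(1.5,0.5){\makebox(0,0){$Q_1$}}
\put(1.5,1.5){\makebox(0,0){$Q_2$}} \put(2.5,1.5){\makebox(0,0){$Q_3$}}
\put(2.5,2.5){\makebox(0,0){$Q_4$}} \put(3.5,2.5){\makebox(0,0){$Q_5$}}
\put(-0.13,0.5){\makebox(0,0){\scriptsize 1}} \put(2.13,0.5){\makebox(0,0){\scriptsize 1}}
\put(0.87,1.5){\makebox(0,0){\scriptsize 2}} \put(3.13,1.5){\makebox(0,0){\scriptsize 2}}
\put(1.87,2.5){\makebox(0,0){\scriptsize 3}} \put(4.13,2.5){\makebox(0,0){\scriptsize 3}}
\put(1.5,-0.13){\makebox(0,0){\scriptsize 4}} \put(1.5,2.13){\makebox(0,0){\scriptsize 4}}
\put(2.5,0.87){\makebox(0,0){\scriptsize 5}} \put(2.5,3.13){\makebox(0,0){\scriptsize 5}}
\put(0.5,1.13){\makebox(0,0){\scriptsize 6}} \put(3.5,1.87){\makebox(0,0){\scriptsize 6}}
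\put(0.5,-0.13){\makebox(0,0){\scriptsize 7}} \put(3.5,3.13){\makebox(0,0){\scriptsize 7}}
\multiput(0,0)(1,1){4}{\circle*{0.12}}
\multiput(2,0)(1,1){3}{\circle*{0.12}}
\end{picture}
\caption{The surface $S$. Sides with the same number are glued. The dotted corners form the vertex $p$, the others form $q$.}
\end{figure}

To find the vertices, label the corners of $Q_j$ by $(c,j)$, where $c\in\mathbb Z/4$ runs counterclockwise from $0$ at the lower left. Turning counterclockwise around a vertex, one leaves the corner $(c,j)$ through a vertical side if $c$ is even, and through a horizontal side if $c$ is odd. The next corner is therefore $(c+1,j+1)$ if $c+j$ is even, and $(c+1,j-1)$ if $c+j$ is odd. The parity of $c+j$ does not change, and the turn closes up after $\operatorname{lcm}(4,6)=12$ corners. So there are two vertices, $p$ (where $c+j$ is even) and $q$ (where it is odd), each of angle $6\pi$. Hence $\chi(S)=2-12+6=-4$: the surface has genus $3$ and lies in $\mathcal H(2,2)$.

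Let $R$ send $Q_j$ to $Q_{j+3}$ by a quarter turn:
\[
R(x,y,j)=(1-y,\;x,\;j+3).
\]
The quarter turn exchanges horizontal and vertical sides, and the shift by $3$ exchanges even and odd indices. So $R$ respects the gluings, and is an affine homeomorphism of $S$ with $R(C_j)=C_{j+3}$. It sends the corner $(c,j)$ to $(c+1,j+3)$, so it fixes $p$ and $q$.

\subsection{Twisting the periodic map.}

Identify each of $C_0,C_2,C_4$ with $(\mathbb R/2\mathbb Z)\times(0,1)$, and define on it the Dehn twist
\[
T(x,y)=(x+2y,\;y).
\]
At $y=0$ and $y=1$ this formula gives the identity. Thus $T$ extends to an affine homeomorphism of $S$ that fixes every horizontal edge pointwise, and in particular fixes $p$ and $q$.

\begin{proposition}\label{ex}
For every $n\ge2$ the map $f_n=R\circ T^n$ has the following properties:\\
- it is pseudo-Anosov, with dilatation $n+\sqrt{n^2-1}$;\\
- its invariant foliations are orientable and lie in $\mathcal H(2,2)$, and it preserves their orientations;\\
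- its only fixed points are the $6$-prong singularities $p$ and $q$. Both have index $+1$, and at each of them the six separatrices of either foliation form two orbits of period $3$.
\end{proposition}

{\em Proof.} The linear part
\[
Df_n=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&2n\\0&1\end{pmatrix}
=\begin{pmatrix}0&-1\\1&2n\end{pmatrix}
\]
has determinant $1$ and trace $2n>2$, so Lemma \ref{pA} gives the first two properties.

Let $E$ be the union of the open horizontal edges. Then
\[
S\setminus\{p,q\}=C_0\sqcup C_2\sqcup C_4\sqcup E .
\]
A horizontal ray lies in $E$, and any other ray lies in one of the three cylinders. The map $T$ preserves each of these four sets. The map $R$ sends each of them off itself: for the cylinders this is (\ref{disj}), and $R(E)$ consists of open vertical edges. Hence $f_n$ sends each of them off itself, and Lemma \ref{fix} shows that $p$ and $q$ are its only fixed points and have index $+1$. Finally, at $p$ and at $q$, the map $f_n$ permutes the three outgoing separatrices of each foliation, and also the three incoming ones. It fixes no ray, so these permutations are $3$-cycles. $\square$

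\medskip
The dilatations are distinct and tend to infinity, so the $f_n$ are pairwise non conjugate and Theorem \ref{main} is proved. As in [Lo], their restrictions to the twice punctured surface $S\setminus\{p,q\}$ have no fixed point at all. $\square$

\medskip
The two remarks below are not needed for the theorem.

\medskip
{\em Remark 1.} Let $g\ge3$ be odd. Use $2g$ squares instead of $6$, and shift by $g$ instead of $3$. A turn around a vertex now closes up after $\operatorname{lcm}(4,2g)=4g$ corners, and the rest of the argument is unchanged, apart from the periods of the separatrices. Theorem \ref{main} thus holds in genus $g$, in the stratum $\mathcal H(g-1,g-1)$, with two $2g$-prong singularities.

\medskip
{\em Remark 2.} The two remaining fixed points disappear in a double cover, by the usual lifting argument of Nielsen theory [J]. Let $n\ge 2$ be even. Then $T^n$ acts trivially on $H^1(S;\mathbb Z/2)\cong(\mathbb Z/2)^6$, and $R^4=\mathrm{id}$, so $(f_n^*-1)^4=0$ on this space. The kernel of $f_n^*-1$ therefore has dimension at least $2$. Fix a path $\gamma$ from $p$ to $q$, and choose a non zero class in this kernel that vanishes on the loop $\gamma\cdot f_n(\gamma)^{-1}$. This class defines a connected double cover to which $f_n$ lifts. By the choice of the class, the lift that fixes the two points above $p$ also fixes the two points above $q$. The other lift moves all four, so it has no fixed point. We obtain pseudo-Anosov homeomorphisms with no fixed point on the {\em closed} surface of genus $5$, with orientable foliations in $\mathcal H(2,2,2,2)$ and unbounded dilatations.

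\section*{References}

[AFT] T.~Aougab, D.~Futer, S.~J.~Taylor. {\em On fixed points of pseudo-Anosov maps.} arXiv:2509.07818 (2025).

\medskip\noindent
[AY] P.~Arnoux, J.-C.~Yoccoz. {\em Construction de diff\'eomorphismes pseudo-Anosov.} C. R. Acad. Sci. Paris S\'er. I Math. 292 (1981), 75--78.

\medskip\noindent
[BL] C.~Boissy, E.~Lanneau. {\em Rauzy induction on multi-intervals and pseudo-Anosov maps.} arXiv:2612.24147 (2026).

\medskip\noindent
[HHW] W.~P.~Hooper, P.~Hubert, B.~Weiss. {\em Dynamics on the infinite staircase.} Discrete Contin. Dyn. Syst. 33 (2013), 4341--4347.

\medskip\noindent
[J] B.~Jiang. {\em Lectures on Nielsen fixed point theory.} A.M.S., Providence (1983).

\medskip\noindent
[Lo] J.~Los. {\em Infinite sequence of fixed point free pseudo-Anosov homeomorphisms.} arXiv:0806.4027 (2008).

\medskip\noindent
[Th] W.~Thurston. {\em On the geometry and dynamics of diffeomorphisms of surfaces.} Bull. A.M.S. 19 (1988), 417--431.

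\medskip\noindent
[Ve] W.~A.~Veech. {\em Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards.} Invent. Math. 97 (1989), 553--583.

\end{document}
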